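\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\Asc}{\mathcal A}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\et}{\text{\rm\'et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Principal bundles of isotropic groups]
{Principal bundles of isotropic groups over affine schemes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a regular semi-local domain over an infinite perfect field $k$, with
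fraction field $K$, and let $G$ be an isotropic simple simply connected group scheme
over $R$. Panin and Stavrova showed that, for a Noetherian $k$-algebra $A$, a principal
$G$-bundle over $A\otimes_kR$ is trivial as soon as it is trivial over $A\otimes_kK$.
We give a short self-contained proof. Its geometric part is one dimension count on a
scheme of group isomorphisms. Its group-theoretic part needs only split groups over fields.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We use the terminology of~\cite{SGA3}. Thus a \emph{simple simply connected} group
scheme is a smooth affine group scheme whose geometric fibres are simply connected
semi-simple groups with irreducible root system. It is \emph{isotropic} if it has a
subgroup isomorphic to $\GG_m$. By a \emph{$G$-bundle} we mean a principal $G$-bundle for
the \'etale topology. Products without a subscript are taken over the ground field $k$.

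The purpose of this note is to give a short proof of the following result.

\begin{thm}\label{th:main}
Let $k$ be an infinite field, and let $R$ be a Noetherian semi-local domain,
geometrically regular over $k$, with fraction field $K$. Suppose that $G$ is an
isotropic simple simply connected group scheme over $R$. Then for every commutative
$k$-algebra $A$ the kernel of
$$
H^1_{\et}(A\otimes_kR,G)\to H^1_{\et}(A\otimes_kK,G)
$$
is trivial.
\end{thm}

Geometric regularity holds if $R$ is regular and $k$ is perfect, and also if $R$ is a
semi-local ring of a smooth $k$-scheme. So the statement contains both Theorem~1.1 and
Theorem~1.2 of Panin and Stavrova~\cite{PS1}. Popescu's theorem reduces it to a
statement about smooth varieties.

\begin{thm}\label{th:geom}
Let $X$ be a smooth irreducible affine scheme over an infinite field $k$, let
$0\ne f\in k[X]$, and let $G$ be a simple simply connected $X$-group scheme. Let
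$\Asc=\Spec A$ be of finite type over $k$, and let $P$ be a $G$-bundle over
$\Asc\times X$ which is trivial over $\Asc\times X_f$.

Let $R$ be a Noetherian semi-local $k$-algebra, $U=\Spec R$, and let $u:U\to X$ be a
$k$-morphism such that $G_U=u^*G$ is isotropic. Then the pull-back $u^*P$ of $P$ to
$\Asc\times U$ is trivial.
\end{thm}

Theorem~\ref{th:main} was extended to all fields and all totally isotropic reductive
groups by Fedorov~\cite[Theorem 1]{F}. The most economical earlier proof that we know
is that of \v{C}esnavi\v{c}ius~\cite[Theorem 6.1]{Ces}, which rests
on~\cite[Theorem 4.2]{CF}. (Liu's recent work~\cite{Liu} on the
Grothendieck--Serre conjecture itself takes the results of~\cite{CF} as input.)
These proofs, like the one in~\cite{PS1,PSV}, have two halves, following a plan that goes
back to~\cite{CTO} and~\cite{R}. One replaces the given bundle by a bundle over an affine
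line, and one proves a theorem of Horrocks type for the latter. We keep this plan and
remove the most demanding ingredients of each half.

In the first half, the earlier proofs make three successive constructions. They fibre
$X$ into curves, pass to a finite \'etale cover over which $G$ becomes isomorphic to
$G_U$, and map that cover to the affine line. The cover is found by a Bertini argument
in a fibrewise compactification; see~\cite{OP,PSV,Li}. In Section~\ref{sec:line} we
observe that the \emph{total space} of the scheme of isomorphisms between $G_U$ and $G$
is a twisted form, over $U$, of an affine $k$-variety, and so inherits a good
compactification from $k$. One general tuple of quadratic polynomials on it then
replaces all three constructions.

In the second half, the earlier proofs apply two substantial theorems on non-split
groups over a residue field $\kappa$. One is the description of $G$-bundles on the line
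over $\kappa$~\cite{RR,G1}. The other is the decomposition
$G(\kappa((t)))=G(\kappa((t)))^+\,G(\kappa[[t]])$ from the theory of Whitehead
groups~\cite{G2}; see~\cite[\S 2]{PS2} or~\cite[\S 2]{Ces} for their use. In
Section~\ref{sec:proof} we need neither. We adjoin a variable to the base ring, work at
a closed point where $G$ is split, and then give the variable a value in $k$.
No embedding of $G$ into $\mathrm{GL}_n$ is needed either.

We have not found these two devices in the literature on the subject. The remaining
steps adapt known arguments; they are credited where they occur and are proved in full.
Besides textbook material on descent, limits, \'etale morphisms and split groups, we
use the following facts.

\begin{itemize}
\item[(F1)] A semi-simple group scheme over a connected $k$-scheme is \'etale locally
isomorphic to the base change of a split semi-simple $k$-group $G_0$, and $\Aut(G_0)$ is a
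smooth affine $k$-group~\cite[Exp.~XXII, 2.3; Exp.~XXIV, \S 1]{SGA3}.

\item[(F2)] A cocharacter $\lambda$ of a reductive group scheme over a ring defines,
compatibly with base change, two opposite parabolic subgroups. Their unipotent radicals
$N^+$ and $N^-$, on which $\lambda$ has positive and negative weights respectively, are
isomorphic as schemes to vector bundles~\cite[Exp.~XXVI, 6.1 and 2.5]{SGA3}.

\item[(F3)] For a split simply connected semi-simple group $G$ over a field $F$, the
group $G(F)$ is generated by the $F$-points of the root
subgroups~\cite[Corollary 3 to Lemma 49]{St}.

\item[(F4)] Over a complete Noetherian local ring $(B,\mm)$, a compatible system of
morphisms modulo $\mm^i$, $i\ge1$, from a proper $B$-scheme to a separated $B$-scheme of
finite type comes from a unique $B$-morphism~\cite[5.4.1]{EGA}.

\item[(F5)] (Popescu) A Noetherian geometrically regular $k$-algebra is a filtered
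direct limit of smooth $k$-algebras~\cite[Tag 07GC]{SP}.
\end{itemize}

{\bf Remark 1.} As in~\cite{PS1}, Theorem~\ref{th:main} implies the same statement for a
simply connected semi-simple $G$ all of whose indecomposable factors are isotropic. Such
a group is a product of Weil restrictions of isotropic simple simply connected groups
$G_i$ over connected finite \'etale $R$-algebras $R_i$, and
$H^1_{\et}(-,G)=\prod_iH^1_{\et}(-\otimes_RR_i,G_i)$
\cite[Exp.~XXIV, 5.10 and 8.4]{SGA3}. The theorem applies to each pair $(R_i,G_i)$.

\section{Passage to a bundle over an affine line}\label{sec:line}

Throughout this section we keep the notation of Theorem~\ref{th:geom}. The isotropy of
$G_U$ plays no role here. Our goal is the following statement, which corresponds
to~\cite[\S 2]{PS1}.

\begin{prop}\label{prop:line}
There exist a $G_U$-bundle $E$ over $\Asc\times\Aff^1_U$ and a monic polynomial
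$h\in R[t]$ such that $E$ is trivial over $\Asc\times(\Aff^1_U)_h$ and
$E|_{t=0}\cong u^*P$.
\end{prop}

We begin with the dimension count. It is of the kind used in the presentation lemmas
of Ojanguren and Gabber; cf.~\cite[\S 1]{CTO} and~\cite[\S 3]{CTHK}.

Let $\Omega$ be an algebraically closed field, and let $Y\subset\Aff^n_\Omega$ be a
smooth closed subscheme of pure dimension $m\ge1$. Let $\bar Z\subset\PP^n_\Omega$ be
closed, put $Z=\bar Z\cap\Aff^n_\Omega$ and $Z_\infty=\bar Z\setminus Z$, and assume that
\begin{equation}\label{eq:dim}
0\in Z\subset Y,\qquad \dim Z\le m-1,\qquad \dim Z_\infty\le m-2.
\end{equation}
Denote by $Q$ the vector space of polynomials of degree at most $2$ on $\Aff^n_\Omega$
that vanish at $0$.

\begin{lem}\label{lem:general}
All tuples $(p_1,\dots,p_m)$ in some non-empty open subset of $Q^m$ have the following
properties, where $D=\{z\in Z(\Omega):p_1(z)=\dots=p_{m-1}(z)=0\}$.
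\begin{itemize}
\item[\rm(a)] The quadratic parts of $p_1,\dots,p_{m-1}$ have no common zero on $Z_\infty$.
\item[\rm(b)] For each $z\in D$, the differentials $d_zp_1,\dots,d_zp_m$ form a basis of
the cotangent space $T_z^*Y$.
\item[\rm(c)] The function $p_m$ is injective on $D$.
\end{itemize}
\end{lem}

\begin{proof}
The quadratic part of $p\in Q$ can take any value at a given non-zero vector, and $d_0p$
can be any element of $T_0^*Y$. For distinct non-zero points $z,z'$ of $Y$, the linear maps
$$
p\mapsto(p(z),d_zp)\in\Omega\oplus T_z^*Y,\qquad p\mapsto(p(z),p(z'))\in\Omega^2
$$
are also surjective on $Q$. To see this, fix a linear form $l$ vanishing at neither point,
and take $p=la$ with $\deg a\le1$.

A failure of (a), (b) or (c) is witnessed by a point or by a pair of points. The
surjections above give the codimension in $Q^m$ of the set of tuples that fail at a
fixed witness:
$$
\begin{array}{c|l|c|c}
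 &\text{witness}&\text{dimension of witnesses}&\text{codimension}\\ \hline
\text{(a)}& z\in Z_\infty & \le m-2 & m-1\\
\text{(b)}& 0 & 0 & 1\\
\text{(b)}& z\in Z\setminus0 & \le m-1 & (m-1)+1\\
\text{(c)}& 0\text{ and }z\in Z\setminus0 & \le m-1 & m\\
\text{(c)}& z\ne z'\text{ in }Z\setminus0 & \le 2(m-1) & 2(m-1)+1
\end{array}
$$
(In the rows for (b), the summand $1$ is the vanishing of a determinant.) In every row
the last entry exceeds the previous one. Hence the pairs consisting of a witness and a
tuple failing at it form a constructible set of dimension less than $\dim Q^m$, and its
image in $Q^m$ is not dense.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
\emph{Step 1: the scheme of isomorphisms.}
Let $G_0$ be the split $k$-group of the same type as $G$, and put $H=\Aut(G_0)$. By (F1),
$$
X'=\Isom_X(G_{0,X},G)
$$
is an $H$-bundle over $X$. In particular, it is a smooth affine $k$-scheme of pure
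dimension $m=\dim X+\dim H\ge1$. Choose a finite-dimensional $H$-stable subspace of
$k[X']$ which generates this algebra. It defines an equivariant closed embedding of $X'$
into a linear representation $V$ of $H$; let $n=\dim V$. Let $Z'\subset X'$ be the
subscheme $\{f=0\}$, and let $\bar Z'$ be its schematic closure in the projective
completion $\bar V$ of $V$. Both are $H$-stable, $\bar Z'\cap V=Z'$, and
\begin{equation}\label{eq:dim'}
\dim Z'\le m-1,\qquad \dim(\bar Z'\setminus Z')\le m-2.
\end{equation}

Now twist these $H$-schemes by the $H$-bundle
$$
U'=X'\times_XU=\Isom_U(G_{0,U},G_U),
$$
that is, apply the operation $W\mapsto(W\times U')/H$. \'Etale locally on $U$ this is just
$W\mapsto W\times U$. The twist of $V$ is a vector bundle of rank $n$ over $U$, which is
trivial because $U$ is semi-local. So the pair $V\subset\bar V$ becomes
$\Aff^n_U\subset\PP^n_U$, while $X'$ and $\bar Z'$ become closed subschemes
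$$
Y\subset\Aff^n_U,\qquad \bar Z\subset\PP^n_U,
$$
with $Y$ smooth over $U$ of pure relative dimension $m$.

The map $(\varphi,\psi)\mapsto\varphi\psi^{-1}$ identifies $Y=(X'\times U')/H$ with the
scheme of isomorphisms from the pull-back of $G_U$ to the pull-back of $G$ over
$X\times U$. Thus we have a projection $q:Y\to X$ with $q^{-1}(X_f)=Y\setminus\bar Z$,
and a tautological isomorphism $\Phi:G_U\times_UY\to q^*G$. The graph of $u$ and the
identity of $G_U$ give a section $\Delta:U\to Y$ with
$$
q\circ\Delta=u,\qquad \Delta^*\Phi=\id.
$$

After a translation of $\Aff^n_U$ we may assume that $\Delta$ is the zero section.
Replace $\bar Z$ by its schematic union with $\Delta(U)$, and put $Z=\bar Z\cap\Aff^n_U$;
this is a closed subscheme of $Y$. By~\eqref{eq:dim'}, conditions~\eqref{eq:dim} hold on
every geometric fibre over $U$. Let $P_Y$ be the pull-back $q^*P$, made into a
$G_U$-bundle over $\Asc\times Y$ by means of $\Phi$. Then
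\begin{equation}\label{eq:PY}
P_Y\text{ is trivial over }\Asc\times(Y\setminus Z),\qquad \Delta^*P_Y\cong u^*P.
\end{equation}

\emph{Step 2: the curve.}
Embed the residue fields of the finitely many closed points of $U$, over $k$, into one
algebraically closed field $\Omega$. As $k$ is infinite, the tuples with coefficients in
$k$ are dense in $Q^m$. Choose one, $(p_1,\dots,p_m)$, which satisfies (a), (b), (c) of
Lemma~\ref{lem:general} on each of the resulting geometric fibres. Let $D\subset Z$ be the
closed subscheme $\{p_1=\dots=p_{m-1}=0\}$. It contains $\Delta(U)$.

Consider the closed subscheme of $\bar Z$ cut out by the degree $2$ homogenizations of
$p_1,\dots,p_{m-1}$. Its intersection with the hyperplane at infinity is proper over $U$
and has empty closed fibres by (a), so it is empty. This subscheme is therefore $D$.
Being proper and affine, $D$ is finite over $U$. In particular, its closed points lie
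over closed points of $U$.

By (b), the morphism $(p_1,\dots,p_m):Y\to\Aff^m_U$ is \'etale at the closed points of
$D$, and hence on an open neighbourhood $Y^\circ$ of $D$. Its base change to the last
coordinate axis is an \'etale morphism
$$
\sigma=p_m:\ C=Y^\circ\cap\{p_1=\dots=p_{m-1}=0\}\longrightarrow\Aff^1_U,
$$
and we have $C\cap Z=D$ and $\sigma\circ\Delta=0$.

On the chosen geometric fibres, $\sigma|_D$ is unramified and, by (c), injective, so it is
a closed embedding there. By Nakayama's lemma, applied to the cokernel of the
$R$-linear map $R[t]\to\mathcal O(D)$, the morphism $\sigma|_D$ itself is a closed
embedding. Hence $D$ is a section of the \'etale morphism
$\sigma^{-1}(\sigma(D))\to\sigma(D)$, and so it is open in $\sigma^{-1}(\sigma(D))$.
Removing from $C$ the closed subset $\sigma^{-1}(\sigma(D))\setminus D$, we arrange that
\begin{equation}\label{eq:Nis}
\sigma^{-1}(\sigma(D))=D\xrightarrow{\ \sim\ }\sigma(D).
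\end{equation}

\emph{Step 3: gluing.}
This is the usual Nisnevich patching. The schemes $C$ and
$W=\Aff^1_U\setminus\sigma(D)$ form an \'etale covering of $\Aff^1_U$.
By~\eqref{eq:Nis}, we have $\sigma^{-1}(W)=C\setminus D\subset Y\setminus Z$, and
$C\times_{\Aff^1_U}C$ is the union of two open subsets, the diagonal and the preimage of
$W$. By~\eqref{eq:PY} we can choose a trivialization of $P_Y$ over
$\Asc\times(C\setminus D)$. Using it over $W$, and using the identity on the diagonal, we
obtain a descent datum on the pair formed by $P_Y|_{\Asc\times C}$ and the trivial bundle
over $\Asc\times W$. It defines a $G_U$-bundle $E$ over $\Asc\times\Aff^1_U$, trivial over
$\Asc\times W$, with $\sigma^*E\cong P_Y|_{\Asc\times C}$. Therefore
$$
E|_{t=0}=\Delta^*\sigma^*E\cong\Delta^*P_Y\cong u^*P.
$$
Finally, since $\sigma(D)$ is finite over $U$, some monic $h\in R[t]$ vanishes on it, and
then $(\Aff^1_U)_h\subset W$.
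\end{proof}

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:geom}}\label{sec:proof}

We need three known lemmas. The first is a form of~\cite[Proposition 9.6]{PSV}. We prove
it by deformation theory, in the spirit of~\cite[Proposition 3.1]{CF}.

\begin{lem}\label{lem:rigid}
Let $(B,\mm)$ be a Noetherian local ring with residue field $\kappa$, and let $G$ be a
smooth affine $B$-group scheme. If a $G$-bundle $\bar E$ over $\PP^1_B$ is trivial over
$\PP^1_\kappa$ and along the section $\infty$, then it is trivial.
\end{lem}

\begin{proof}
Fix a section $e_\infty$ of $\bar E$ along $\infty$. For any $B$-algebra $B'$ we have
$G(\PP^1_{B'})=G(B')$, as $G$ is affine. So if $\bar E$ is trivial over $\PP^1_{B'}$, it
has exactly one section there with value $e_\infty$ at $\infty$. If $B'$ is faithfully flat
over $B$, this section descends to $B$, by uniqueness over $B'\otimes_BB'$. Hence we may
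assume that $B$ is complete.

Since $\bar E$ is smooth over $\PP^1_B$, the local liftings of a section modulo $\mm^i$ to a
section modulo $\mm^{i+1}$ form a torsor under the sheaf
$$
\Lie(G_\kappa)\otimes_\kappa(\mm^i/\mm^{i+1})\otimes_\kappa\mathcal O_{\PP^1_\kappa}.
$$
This torsor is trivial because $H^1(\PP^1_\kappa,\mathcal O)=0$. Thus a section over
$\PP^1_\kappa$ lifts successively modulo all $\mm^i$, and (F4) gives a section over $\PP^1_B$.
\end{proof}

The second lemma is classical. It contains everything we need about groups over fields.

\begin{lem}\label{lem:split}
Let $G$ be a split simple simply connected group over a field $F$.
\begin{itemize}
\item[\rm(a)] A generically trivial $G$-bundle $E$ over $\Aff^1_F$ is trivial.
\item[\rm(b)] If $\lambda$ is a non-trivial cocharacter of $G$ and $N^\pm$ are as in
{\rm(F2)}, then $N^+(F)$ and $N^-(F)$ generate $G(F)$.
\end{itemize}
\end{lem}

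\begin{proof}
(a) Let $\mathcal B\subset G$ be a Borel subgroup. The scheme $E/\mathcal B$ is proper over
$\Aff^1_F$, so its generic section extends, and $E$ comes from a $\mathcal B$-bundle. The
group $\mathcal B$ is an iterated extension of copies of $\GG_m$ and $\GG_a$, and neither of
these has non-trivial bundles over $\Aff^1_F$.

(b) Choose a split maximal torus containing the image of $\lambda$, and write $X_\alpha$ for
the group of $F$-points of the root subgroup of a root $\alpha$. Let $\Gamma$ be the subgroup
generated by $N^\pm(F)$. If $\langle\alpha,\lambda\rangle\ne0$, then $X_\alpha\subset\Gamma$.
Otherwise $X_\alpha$ centralizes $\lambda$, and so normalizes $N^\pm$. By (F3), $\Gamma$ is
normal in $G(F)$. The root system is irreducible, so the Weyl orbit of any root $\alpha$ spans
it, and therefore contains a root $\beta$ with $\langle\beta,\lambda\rangle\ne0$. As
$X_\alpha$ is conjugate to $X_\beta$ in $G(F)$, it lies in $\Gamma$. By (F3) again,
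$\Gamma=G(F)$.
\end{proof}

The third lemma is a version of Quillen's local-global principle~\cite{Q}, for
which~\cite{PS1} refers to Moser~\cite{Mo}. The proof is Vaserstein's argument for
unimodular rows (see~\cite{Lam}), which works for bundles as well.

\begin{lem}\label{lem:quillen}
Let $B$ be a ring, $G$ a smooth affine $B$-group scheme, and $E$ a $G$-bundle over $B[t]$.
Suppose that the elements $b\in B$ such that $E$ is trivial over $B_b[t]$ generate the unit
ideal. Then $E|_{t=c}\cong E|_{t=0}$ for all $c\in B$.
\end{lem}

\begin{proof}
Put $L=B[t]$. For $g\in L[x]$, let $E(g)$ be the $G$-bundle over $L[x]$ obtained from $E$ by
the substitution $t\mapsto g$. The set
$$
J=\{b\in B:\ E(t+bx)\cong E(t)\}
$$
is an ideal, as the substitutions $x\mapsto ax$ for $a\in B$ and $t\mapsto t+b'x$ for
$b'\in J$ show. It is enough to prove that $1\in J$, for then we can set $t=0$ and $x=c$.
So suppose that $E$ is trivial over $B_b[t]$; we show that $J$ contains a power of $b$.

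The $L[x]$-scheme $\Isom(E(t),E(t+x))$ is affine and finitely presented. Describe it by a
finite system of polynomial equations $\Psi(x,w)=0$ over $L$, in unknowns
$w=(w_1,\dots,w_r)$. The identity of $E$ is a solution $w^0\in L^r$ of $\Psi(0,w)=0$. A
trivialization of $E$ over $L_b$ trivializes both $E(t)$ and $E(t+x)$, and so gives a solution
$w(x)\in L_b[x]^r$ with $w(0)=w^0$ in $L_b^r$. For large $i$, the tuple $w(b^ix)$ is the
image of some $v(x)\in L[x]^r$ with $v(0)=w^0$. The polynomials $\Psi(b^ix,v(x))$ have zero
constant term, and their coefficients are killed by some $b^j$. Hence
$\Psi(b^{i+j}x,v(b^jx))=0$, which shows that $b^{i+j}\in J$.
\end{proof}

We can now prove the theorem of Horrocks type; cf.~\cite[Theorem 3.2]{PS1}. The first step of
the proof uses the familiar method of lifting unipotent elements in order to glue at
infinity~\cite{R,PSV,FP}. The second step is the reduction announced in the Introduction.

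\begin{thm}\label{th:local}
Let $B$ be a Noetherian algebra over an infinite field $k$, and $G$ an isotropic simple simply
connected $B$-group scheme. Suppose that a $G$-bundle $E$ over $B[t]$ becomes trivial after
inverting a monic polynomial. Then for every maximal ideal $\mm\subset B$ there is
$b\in B\setminus\mm$ such that $E$ is trivial over $B_b[t]$.
\end{thm}

\begin{proof}
Put $\kappa=B/\mm$.

\emph{Step 1: the case where $G_\kappa$ is split.}
Let $B\langle t\rangle$ be the localization of $B[t]$ at all monic polynomials. The map
$B\langle t\rangle\to\kappa(t)$ is surjective. Let $N^\pm\subset G$ be the subgroups defined
by an embedding $\GG_{m,B}\to G$. By (F2), the maps
$N^\pm(B\langle t\rangle)\to N^\pm(\kappa(t))$ are surjective. By Lemma~\ref{lem:split}(b),
so is $G(B\langle t\rangle)\to G(\kappa(t))$. Since $E$ is trivial over
$B\langle t\rangle$, the same holds for the map on sections
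$$
E(B\langle t\rangle)\to E(\kappa(t)).
$$

By Lemma~\ref{lem:split}(a), $E$ has a section $e$ over $\kappa[t]$. Lift its image in
$E(\kappa(t))$ to a section $s\in E(B[t]_g)$, where $g$ is monic. As $E$ is affine and
$\kappa[t]_g\subset\kappa(t)$, the sections $s$ and $e$ agree over $\kappa[t]_g$. The subscheme
$\{g=0\}\subset\Aff^1_B$ is finite over $B$, hence closed in $\PP^1_B$. Glue $E$ to the
trivial bundle over $\PP^1_B\setminus\{g=0\}$ by identifying $s$ with the unit section. The
resulting bundle over $\PP^1_B$ is trivial along $\infty$. It is also trivial over
$\PP^1_\kappa$, where $e$ and the unit section fit together. By Lemma~\ref{lem:rigid}, $E$ is
trivial over $B_\mm[t]$, and hence over $B_b[t]$ for some $b\notin\mm$.

\emph{Step 2: the general case.}
The group $G_\kappa$ splits over a finite separable extension $\kappa'$ of $\kappa$. Choosing a
primitive element, write $\kappa'=B[y]/\nn$ for a maximal ideal $\nn\supset\mm B[y]$. Apply
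Step~1 to the ring $B[y]$, the ideal $\nn$, and the pull-backs of $G$ and $E$. We obtain
$b(y)\notin\nn$ such that $E$ is trivial over $B[y]_{b(y)}[t]$. The image of $b(y)$ in
$\kappa[y]$ is non-zero and $k$ is infinite, so $b(c)\notin\mm$ for some $c\in k$. The
substitution $y\mapsto c$ shows that $E$ is trivial over $B_{b(c)}[t]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:geom}]
The ring $B=A\otimes_kR$ is of finite type over $R$, hence Noetherian. Take the $G_U$-bundle
$E$ over $B[t]$ and the monic polynomial $h\in R[t]$ given by Proposition~\ref{prop:line}.
Modulo each of the finitely many maximal ideals of $R$, the polynomial $h$ has finitely many
roots. So $h(c)\in R^\times$ for some $c\in k$, and $E|_{t=c}$ is trivial. By
Theorem~\ref{th:local}, Lemma~\ref{lem:quillen} applies to $E$. Therefore
$u^*P\cong E|_{t=0}\cong E|_{t=c}$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
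Let $P$ be a $G$-bundle over $A\otimes_kR$ which is trivial over $A\otimes_kK$. Then it is
trivial over $A\otimes_kR_f$ for some non-zero $f\in R$. Write $A$ as the union of its finitely
generated subalgebras and, by (F5), write $R$ as a filtered direct limit of smooth
$k$-algebras. The group $G$, an \'etale covering that splits it, the bundle $P$ and its
trivialization are finitely presented data. So there are a finitely generated subalgebra
$A_1\subset A$, a smooth affine $k$-scheme $X$ and a $k$-morphism $u:\Spec R\to X$ with the
following properties: $f$ comes from some $f_1\in k[X]$; $G=u^*G_1$ for a simple simply
connected $X$-group scheme $G_1$; and $P$ comes from a $G_1$-bundle $P_1$ over
$\Spec A_1\times X$ which is trivial over $\Spec A_1\times X_{f_1}$.

Replace $X$ by the connected component containing the image of $u$. Then $X$ is irreducible,
and $f_1\ne0$ because $f\ne0$. By Theorem~\ref{th:geom}, the bundle $u^*P_1$ over
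$A_1\otimes_kR$ is trivial. Hence so is its base change $P$.
\end{proof}

\end{document}
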